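# Tight Bounds for $\ell_p$ Regression in a Data Stream

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the space complexity of $\ell_p$ regression in one pass over a turnstile stream, for every fixed $p>2$. The stream adds to and subtracts from the entries of an $n\times d$ matrix $A$ and a vector $b$. At its end, one must return a vector $\hat x$ with $\|A\hat x-b\|_p\le(1+\epsilon)\min_x\|Ax-b\|_p$. The case $p=2$ was settled in [4]. For $p>2$, the moment sketches of [7] and an exhaustive search give $\tilde O(n^{1-2/p}d^2\epsilon^{-2})$ bits. We prove that $\Theta\big(\min\{nd,\ n^{1-2/p}d^2\epsilon^{-(2-2/p)}\}\log n\big)$ bits are necessary and sufficient whenever $d/\epsilon$ exceeds a fixed power of $\log n$. In the remaining range, the bound is tight up to a polylogarithmic factor. The algorithm is a linear sketch that is decoded by convex minimization.

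## 1 Introduction

In the turnstile model, an $n\times(d+1)$ integer matrix $[A,b]$ starts at zero, and each update adds a positive or negative integer to one entry. The entries stay bounded in magnitude by a fixed power of $n$, which we take to be at least $n^5$. Let $n\ge2d$ and $0<\epsilon\le1$. The $\ell_p$ regression problem is to read the stream once and return $\hat x\in\mathbb R^d$ such that
$$\|A\hat x-b\|_p\le(1+\epsilon)\min_x\|Ax-b\|_p$$
with probability $9/10$. The space of an algorithm is the number of bits that it keeps between updates. Random bits and the computation after the last update are not charged.¹

Clarkson and Woodruff [4] showed that least squares regression takes $\Theta(d^2\epsilon^{-1}\log n)$ bits when $n$ is large enough. Munteanu and Omlor [10] gave one-pass algorithms for $1\le p\le2$. For $p>2$, Woodruff and Zhang [15] constructed a linear sketch with $\tilde O(n^{1-2/p})\,\mathrm{poly}(d)$ rows, where $\tilde O$ hides polylogarithmic factors. Its approximation factor is polynomial in $d$, and their $(1+\epsilon)$-approximation returns to the matrix to sample rows.

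The best one-pass route to a factor $1+\epsilon$ that we know of is to evaluate the moment sketch of Ganguly and Woodruff [7] on a net of candidate solutions. This takes time exponential in $d$, and its space in bits is
$$\tilde O\big(n^{1-2/p}d^2\epsilon^{-2}\big).$$
Estimating the norm of a single vector requires $\Omega(n^{1-2/p}\epsilon^{-2}\log n)$ bits for $\epsilon\ge n^{-1/p}$, by Li and Woodruff [8]. That bound does not grow with $d$, and it applies to the optimal cost rather than to the solution.

We show that the space complexity of $\ell_p$ regression for $p>2$ is
$$\Theta\Big(\min\Big\{nd,\ \frac{n^{1-2/p}d^2}{\epsilon^{2-2/p}}\Big\}\log n\Big).$$
The lower bound holds for all parameters. The upper bound has an additive term $n^{1-2/p}d\log^{O(1)}n$, which is dominated once $d/\epsilon$ exceeds a fixed power of $\log n$. Thus storing the whole matrix is optimal when $n\le d^{p/2}/\epsilon^{p-1}$. Also, finding a solution can be polynomially cheaper than estimating its cost. For constant $d$ and $\epsilon=n^{-1/p}$, the first takes $O(n^{1-2/p^2}\log n)$ bits and the second takes $\Omega(n\log n)$.

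The proofs use several known devices. The lower bound ends the stream with one dominant entry, so that the $p$th power responds linearly to a small quantity, as Ganguly [5] does for frequency moments. Response vectors with a single spike also appear in lower bounds for active regression, where the quantity $d^{p/2}/\epsilon^{p-1}$ arises [14]. Treating a sketch as a noisy channel follows Price and Woodruff [12], and Lemma 1 is a relative of the submodularity of the entropy of sums [9]. The upper bound uses precision sampling [3], Andoni's maximum estimator [2], Ganguly's Taylor polynomial estimator [6], and the iterative refinement of Adil, Kyng, Peng and Sachdeva [1].

Throughout, $p$ is fixed, $n$ is sufficiently large, and logarithms are to base 2. The letters $c,C$ denote positive constants that depend only on $p$ and may change from line to line. We write $f(x)=\|Ax-b\|_p^p$.

---

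¹ This convention strengthens the lower bound. Our algorithm is a linear sketch and there are $n^{O(nd)}$ inputs. So Newman's argument [11] gives a non-uniform version that needs only $O(\log n)$ random bits, which it can store.

## 2 Lower Bound

We reduce from the problem of recovering one row of a matrix that is hidden under a random mask. Let $u=n-d$ and $q=n^5$. Let $X$ be uniform on $\{0,\ldots,q-1\}^{u\times d}$, and let $M$ be an $S$-bit function of $X$ and a public random string. All entropies and mutual informations below are conditioned on this string.

For a vector $\tau$ of $u$ non-negative integers, let $Z_\tau$ be a $u\times d$ matrix with independent entries, where each entry of row $i$ is a sum of $\tau_i$ random signs. Let $V_h\in\mathbb Z^d$ have independent entries, each a sum of $h$ random signs. The variables $X$, $Z_\tau$, $V_h$ and the public string are independent.

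**Lemma 1** *For every integer $L\ge1$, there are $t\in[n]$ and $i\in[u]$ such that, with $Z=Z_{2t\mathbf 1}$, $V=V_{Lt}$ and $Y=(X+Z+e_iV^T)\bmod q$,*
$$I(V;M,Y)\le\frac{LS}{u\log n}.$$

**Proof** In this proof, matrices are added modulo $q$. Define $F(\tau)=H(M\mid X+Z_\tau)\in[0,S]$ and $D_i(\tau,h)=F(\tau+he_i)-F(\tau)$. The matrix $Y'=X+Z_\tau+e_iV_h^T$ is independent of $V_h$, since $X$ is uniform. Hence
$$D_i(\tau,h)=H(M\mid Y')-H(M\mid Y',V_h)=I(V_h;M,Y'). \tag{1}$$
Increasing a coordinate of $\tau$ adds independent noise to $Y'$. By (1) and data processing, $D_i(\tau,h)$ is therefore non-increasing in every coordinate of $\tau$.

The differences $F(2t\mathbf 1)-F(t\mathbf 1)$ telescope as $t$ runs over the powers of two in $[n]$. So one of them is at most $S/\log n$. For this $t$ and every $i$,
$$D_i(2t\mathbf 1,Lt)=\sum_{l=0}^{L-1}D_i(2t\mathbf 1+lte_i,\,t)\le L\,D_i\big(t\mathbf 1+t(e_1+\cdots+e_{i-1}),\,t\big).$$
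Summed over $i\in[u]$, the right side equals $L\,(F(2t\mathbf 1)-F(t\mathbf 1))\le LS/\log n$. Choose the $i$ with the smallest left side and apply (1). ∎

**Theorem 1** *For $p\ge2$, $n\ge2d$ and $0<\epsilon\le1$, every one-pass algorithm for $\ell_p$ regression uses $\Omega\big(\min\{nd,\ n^{1-2/p}d^2\epsilon^{-(2-2/p)}\}\log n\big)$ bits.*

**Proof** We may assume $\epsilon\ge1/n$, since the minimum already equals $nd$ at $\epsilon=1/n$. For a large constant $C_2$, let
$$L=\big\lceil C_2\max\{1,\ n^{2/p}\epsilon^{2-2/p}/d\}\big\rceil .$$
The stream first adds $-X$ to the top $u$ rows of $A$. Let $M$ be the $S$-bit state of the algorithm at this point, and take $t,i,Z,V,Y$ from Lemma 1. Put $c_1=10^{-3}$, $c_2=c_1/100$, and
$$\nu=\sqrt{Lt},\qquad \mu=c_2\,\nu d\,\epsilon^{-(1-1/p)},\qquad \lambda=\lceil\mu d^{-1/p}\rceil .$$
For large $C_2$ we have $c_2\nu\ge1$, so $\lambda\le2\mu d^{-1/p}=O(n^3)$.

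The rest of the stream adds $Y$ to the top $u$ rows, sets the last $d$ rows to $\lambda I_d$, and sets $b=e_i$. The output $\hat x$ is thus determined by $M$, $Y$ and the public string. The entries of $Z+e_iV^T$ are $O(n^2)$, so reduction modulo $q$ affects some entry with probability only $O(1/n)$. Otherwise, the top $u$ rows of $A$ equal $Z+e_iV^T$.

Let $z$ be row $i$ of $Z$, let $a=V+z$, and let $y\in\{\pm1\}^d$ be the sign vector of $V$. For a suitable constant $C_1$, each of the following holds with probability at least $0.98$:
$$\|V\|_1\ge c_1\nu d,\qquad \|Zy\|_p\le C_1n^{1/p}\sqrt{td},\qquad \|z\|_2\le10\sqrt{td}. \tag{2}$$
For the first, an entry of $V$ takes any given value with probability at most $1/\nu$. It therefore has magnitude at most $2c_1\nu$ with probability at most $0.01$, and we apply Markov's inequality to the number of such entries. For the second, each entry of $Zy$ is a sum of $2td$ random signs, and we apply Khintchine's and Markov's inequalities. The third follows from $\mathbf E\|z\|_2^2=2td$.

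Let GOOD be the event that reduction modulo $q$ affects no entry, (2) holds, and the algorithm is correct. It has probability at least $0.8$. Assume GOOD. For large $C_2$, (2) gives $\langle a,y\rangle\ge c_1\nu d/2$ and $\|Zy\|_p\le\mu$.

We first bound the optimal cost. Let $\rho=2\epsilon/(1+2\epsilon)$ and $x=\rho y/\langle a,y\rangle$. Then
$$f(x)\le(1-\rho)^p+\Big(\frac{4\epsilon}{c_1\nu d}\Big)^p\big(\|Zy\|_p^p+\lambda^pd\big)\le(1-\rho)^p+\Big(\frac{12c_2}{c_1}\Big)^p\epsilon .$$
Since $(1+\epsilon)(1-\rho)\le1-\epsilon/3$, it follows that
$$f(\hat x)\le(1+\epsilon)^pf(x)\le1-\epsilon/3+(0.24)^p\epsilon\le1-\epsilon/4. \tag{3}$$

Next we show that $\hat x$ is correlated with $V$. Row $i$ and the last $d$ rows give
$$f(\hat x)\ge|1-\langle a,\hat x\rangle|^p+\lambda^p\|\hat x\|_p^p\ge1-p\langle a,\hat x\rangle+\lambda^p\|\hat x\|_p^p .$$
Combine this with (3), the weighted AM-GM inequality, and $\|\hat x\|_p\ge d^{1/p-1/2}\|\hat x\|_2$. We obtain
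$$p\langle a,\hat x\rangle\ge\frac\epsilon4+\lambda^p\|\hat x\|_p^p\ge\Big(\frac\epsilon4\Big)^{1-1/p}\lambda\|\hat x\|_p\ge\frac{c_2}4\,\nu\sqrt d\,\|\hat x\|_2 .$$
Define $w=\hat x/\|\hat x\|_2$, with $w=0$ if $\hat x=0$. Under GOOD we have $\hat x\ne0$. By the bound on $z$ in (2), for large $C_2$,
$$\langle V,w\rangle\ge c_3\,\nu\sqrt d,\qquad\text{where } c_3=c_2/(8p).$$

So this inequality holds with probability at least $0.8$. If $V$ is replaced by an independent copy, it holds with probability at most $\pi=\min\{1/2,\ e^{-c_3^2d/2}\}$, by symmetry and Hoeffding's inequality. The binary entropy of $0.8$ is below $0.73$, so data processing for relative entropy gives
$$I(V;M,Y)\ge0.8\log(1/\pi)-0.73\ge0.07\log(1/\pi)=\Omega(d).$$
By Lemma 1, $S=\Omega(nd\log n/L)$. Substituting $L$ proves the theorem. ∎

## 3 Upper Bound

The algorithm keeps several independent sketches and uses them one at a time after the stream ends. Each supplies an estimate of the gradient of $f$ at the current point, and a convex bound on the error of the linear approximation. Together, these give one step of descent.

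**Theorem 2** *For $p>2$, there is a random integer matrix $\Pi$, with entries bounded by $n^{O(1)}$ and with*
$$O\Big(n^{1-2/p}\big(d\,\epsilon^{-(2-2/p)}+\log^{O(1)}n\big)\Big)$$
*rows, such that the following holds for all $A$ and $b$. With probability $19/20$, a $(1+\epsilon)$-approximate solution is obtained from $\Pi[A,b]$ and the random choices, by minimizing $O(\log(2/\epsilon))$ explicit convex functions of $d$ variables.*

Each row of $\Pi[A,b]$ takes $O(d\log n)$ bits, and one can always store $[A,b]$ instead. So Theorem 2 gives the upper bound stated in the introduction. We may assume $d/\epsilon\le n$, since otherwise $\Pi$ can be the identity.

Let $\theta=1-2/p$ and $N=n^\theta$, and let $\mathcal Y$ be the column space of $[A,b]$. For a point $x$ with residual $r=Ax-b$, define
$$g_i=p|r_i|^{p-2}r_i,\qquad P(y)=\sum_i|r_i|^{p-2}y_i^2,\qquad Q(y)=P(y)+\|y\|_p^p .$$
We use the inequality of [1] that, for all $y\in\mathbb R^n$,
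$$c\,Q(y)\le\|r+y\|_p^p-\|r\|_p^p-\langle g,y\rangle\le C\,Q(y). \tag{4}$$
To see this, note that coordinate $i$ contributes $p(p-1)y_i^2\int_0^1(1-s)|r_i+sy_i|^{p-2}\,ds$ to the middle expression. The integral is continuous, positive and homogeneous of degree $p-2$ in $(r_i,y_i)\ne0$. Hölder's and Young's inequalities also give, for $a,\gamma\ge0$,
$$\|y\|_2^2\le N\|y\|_p^2,\qquad \gamma^\theta a^2\le\gamma+a^p. \tag{5}$$

**The structure.** A structure has a parameter $\gamma\in(0,1)$ such that $K=d/\gamma$ satisfies $(\log n)^{12/\theta}\le K\le n^2$. Put
$$k=\lceil K\log^2n\rceil,\qquad m=\lceil NK\gamma^{-\theta}\rceil,\qquad J=\lceil6/\theta\rceil,\qquad\sigma=K^{-\theta/4}.$$
These choices imply
$$k^{2/p}\log^4n\le2K\sigma^2,\qquad k\sigma^{2J}\le1/K. \tag{6}$$

Choose independent scales $s_{it}\ge1$, for $i\in[n]$ and $t\in[k]$, with $\Pr[s_{it}>s]=s^{-p}$ for $s\ge1$. Let $W$ be the diagonal matrix with entries
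$$w_i=\Big\lceil\Big(\max_ts_{it}^2+k^{-\theta}\sum_ts_{it}^2\Big)^{1/2}\Big\rceil .$$
Then
$$s_{it}\le w_i,\qquad 1\le\frac1k\sum_ts_{it}^2\le k^{-2/p}w_i^2,\qquad \mathbf Ew_i^2\le Ck^{2/p}. \tag{7}$$
The last bound uses $p>2$ and $\Pr[\max_ts_{it}>s]\le ks^{-p}$.

Let $G_0,\ldots,G_J$ be independent $m\times n$ matrices with independent uniform entries $\pm m^{-1/2}$, and write $G=G_J$. The structure stores $\sqrt m\,G_lW[A,b]$ for $l=0,\ldots,J$.

For fixed unit vectors $a,a'$, the quantity $\xi=\langle a,(G^TG-I)a'\rangle$ is an average of $m$ independent centered variables. Each has variance at most $2$ and bounded subexponential norm. Bernstein's inequality [13, Section 2.8] gives
$$\mathbf E\xi^2\le2/m,\qquad\Pr\big[|\xi|>C\sqrt{\lambda/m}\,\big]\le2e^{-\lambda}\quad\text{for }1\le\lambda\le m. \tag{8}$$

**The estimates.** For any given linear combination $y$ of the columns of $[A,b]$, the structure provides $G_lWy$. It can therefore compute
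$$\tilde y=W^{-1}G^TGWy,\qquad B(y)=\frac{\|GWy\|_2}{k^{1/p}\sqrt N},\qquad\hat\Phi(y)=\Phi(\tilde y)+B(y),$$
where $\Phi(y)=\frac1k\sum_t\max_is_{it}|y_i|$. The seminorm $\hat\Phi$ is our estimate of the $\ell_p$ norm.

Given a point $x$, let $z=Wr$. The structure can compute the estimates $z^l=G_l^TG_lz$ for $0\le l<J$. Define
$$H=\{(i,t):s_{it}|z^0_i|\ge2w_i\},\qquad\Psi(y)^2=\frac1k\sum_{(i,t)\in H}s_{it}^2y_i^2,\qquad\hat Q(y)=\hat\Phi(y)^p+\Psi(\tilde y)^2 .$$
The convex function $\hat Q$ is our estimate of $Q$.

Finally, let $\psi$ be the odd function that is proportional to $(\zeta-2)^{J+1}(3-\zeta)^{J+1}$ for $\zeta\in[2,3]$, vanishes elsewhere on $[0,\infty)$, and satisfies $\int_0^\infty\zeta^{-p}\psi(\zeta)\,d\zeta=1$. It has $J$ continuous derivatives. Our estimate $\hat v$ of $g$ is defined by
$$\phi_i(\zeta)=\frac1k\sum_ts_{it}\,\psi\Big(\frac{s_{it}\zeta}{w_i}\Big),\qquad\hat v_i=\sum_{j=0}^{J-1}\frac{\phi_i^{(j)}(z_i^0)}{j!}\prod_{l=1}^j(z_i^l-z_i^0).$$
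Figure 1 gives the decoding procedure. Its parameters are set in the proof of Theorem 2.

---

*procedure* SolveRegression

*Input*: An initial structure with parameter $\gamma_0$, and structures numbered $0,\ldots,T-1$ with parameters $\gamma_0,\ldots,\gamma_{T-1}$, all independent.

*Output*: An approximate minimizer of $\|Ax-b\|_p$.

1. Using the initial structure, find $x_0$ minimizing $\hat\Phi(Ax-b)$. Let $R$ be the minimum value.
2. **if** $R=0$ **then return** $x_0$.
3. Divide $A$ and $b$ by $C_1R$, by rescaling all the sketches.
4. **for** $j:=0$ to $T-1$ **do**
   - Form $\hat v$ and $\hat Q$ at the point $x_j$, using structure $j$.
   - Find $x'$ minimizing $\langle\hat v,\tilde y\rangle+\Lambda\hat Q(y)$, where $y=Ax'$.
   - Set $x_{j+1}:=x_j+x'$.
5. **return** $x_T$.

Figure 1: Solving $\ell_p$ regression from the sketches

---

The minima in Figure 1 are attained, because each objective is a coercive convex function of $GWy$. The next three lemmas concern a single structure.

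Call a seminorm $\Theta$ *admissible* if $\Theta(W^{-1}e)\le2\min\{\|e\|_\infty,\ k^{-1/p}\|e\|_2\}$ for all $e\in\mathbb R^n$. The seminorm $\Phi$ is admissible, by (7) and the bound $\Phi(y)^2\le\frac1k\sum_{i,t}s_{it}^2y_i^2$.

**Lemma 2** *With probability $1-O(1/n)$, the following event GOODNORM holds. All scales are at most $n^3$, and for every $y\in\mathcal Y$ and every admissible $\Theta$,*
$$\Theta(\tilde y-y)\le C\gamma^{\theta/2}B(y),\qquad\|y\|_p\le C\hat\Phi(y). \tag{9}$$
*Moreover, each fixed $y\in\mathcal Y$ satisfies $\hat\Phi(y)\le C\|y\|_p$ with probability $0.99$.*

**Proof** Some scale exceeds $n^3$ with probability at most $nk\cdot n^{-3p}\le n^{-2}$.

Condition on the scales and let $\ell=\lceil d/\log n\rceil$. Take $1/4$-nets of the Euclidean unit spheres of $W\mathcal Y$ and of all $\ell$-dimensional coordinate subspaces. Together they have $e^{O(d+\log n)}$ points. Apply (8) to all pairs of these points, with $\lambda=C(d+\log n)=o(m)$. With probability $1-1/n$, it follows that
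$$|\langle a,(G^TG-I)a'\rangle|\le C\sqrt{(d+\log n)/m}\ \|a\|_2\|a'\|_2$$
whenever $a'\in W\mathcal Y$ and $a$ is either $\ell$-sparse or in $W\mathcal Y$. In particular, $\|Wy\|_2\le2\|GWy\|_2$ on $\mathcal Y$.

For $y\in\mathcal Y$, write $(G^TG-I)Wy=e'+e''$, where $e'$ consists of the $\ell$ coordinates of largest magnitude. Then
$$\|e'\|_2\le C\sqrt{\frac{d+\log n}m}\,\|Wy\|_2,\qquad\|e''\|_\infty\le\frac{\|e'\|_2}{\sqrt\ell}\le C\sqrt{\frac{\log n}m}\,\|Wy\|_2 .$$
By admissibility and (6),
$$\Theta(\tilde y-y)\le C\sqrt{\frac{(d+k^{2/p}\log n)N}m}\,B(y)\le C\sqrt{\frac{KN}m}\,B(y)\le C\gamma^{\theta/2}B(y).$$

For fixed $y\ne0$ and each $t$, we have
$$\Pr\big[\max_is_{it}|y_i|<\|y\|_p\big]=\prod_i\big(1-|y_i|^p/\|y\|_p^p\big)\le1/e.$$
By Hoeffding's inequality, $\Phi(y)\ge\|y\|_p/2$ with probability $1-e^{-ck}$.

Fix an $n^{-4}$-net $\mathcal N$ of the unit ball of $(\mathcal Y,\|\cdot\|_p)$, of size $e^{O(d\log n)}$. Since $k\ge d\log^2n$, the bound holds on all of $\mathcal N$ with probability $1-1/n$. When all scales are at most $n^3$, the function $\Phi$ is $n^3$-Lipschitz, so $\Phi(y)\ge\|y\|_p/3$ throughout $\mathcal Y$. The first part of (9) gives $\Phi(y)\le C\hat\Phi(y)$, which proves the second part.

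For the last claim, $\Pr[\max_is_{it}|y_i|>s]\le\|y\|_p^p/s^p$ implies $\mathbf E\Phi(y)\le C\|y\|_p$. Also, $\mathbf EB(y)^2\le C\|y\|_p^2$ by (5) and (7). Under GOODNORM we have $\hat\Phi(y)\le\Phi(y)+CB(y)$, so Markov's inequality applies. ∎

Now fix a point $x$ with $\|r\|_p\le1$. Let $h_i=|\{t:s_{it}|r_i|\ge1\}|$, which is binomial with parameters $k$ and $|r_i|^p$. Let GOODRES be the event that
$$\sum_ih_i\le2k,\qquad\|z\|_2^2\le k^{2/p}N\log^2n,\qquad\|z^0-z\|_\infty\le\sigma .$$
It depends only on the scales and $G_0$, and it fails with probability $O(1/\log^2n)$. The first condition follows from a Chernoff bound. The second follows from (5), (7) and Markov's inequality. Given the second, the third follows from (6) and from (8) with $\lambda=2\log n$.

**Lemma 3** *With probability $1-O(1/\log^2n)$, the events GOODNORM and GOODRES hold and*
$$Q(y)\le C(\hat Q(y)+\gamma)\quad\text{for all }y\in\mathcal Y. \tag{10}$$
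*Moreover, each fixed $y\in\mathcal Y$ satisfies $\hat Q(y)\le C(Q(y)+\gamma)$ with probability at least $1/2$.*

**Proof** Under GOODRES, since $s_{it}\le w_i$,
$$\{(i,t):s_{it}|r_i|\ge3\}\subseteq H\subseteq\{(i,t):s_{it}|r_i|\ge1\}. \tag{11}$$
Hence $|H|\le2k$, and $\Psi$ is admissible by (7). Define
$$P_0(y)=\sum_i|r_i|^{p-2}\min\{r_i^2,y_i^2\},\qquad U(y)=\frac1k\sum_{i,t}\mathbf 1[s_{it}|r_i|\ge3]\min\{1,s_{it}^2y_i^2\}.$$
Then $\mathbf EU(y)\ge3^{-p}P_0(y)$, and $U(y)\le\Psi(y)^2$ under GOODRES.

The terms of $kU(y)$ are independent and lie in $[0,1]$, where $e^{-a}\le1-a/2$. So $\mathbf Ee^{-kU(y)}\le e^{-k\mathbf EU(y)/2}$, and
$$\Pr\big[U(y)\le\tfrac12\mathbf EU(y)-\gamma\big]\le e^{-k\gamma}\le e^{-d\log^2n}.$$
Take a union bound over the net $\mathcal N$. With the stated probability, both good events hold and $P_0(y)\le C(\Psi(y)^2+\gamma)$ on $\mathcal N$.

With respect to $\|\cdot\|_p$, the function $\sqrt{P_0}$ is $1$-Lipschitz by Hölder's inequality, and $\Psi$ is $2n^3$-Lipschitz. Since $\sqrt\gamma\ge1/n$, the bound on $P_0$ extends to the whole unit ball of $\mathcal Y$. Inside this ball we use $Q(y)\le P_0(y)+2\|y\|_p^p$. Outside it, $Q(y)\le\|y\|_p^2+\|y\|_p^p\le2\|y\|_p^p$. In both cases,
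$$Q(y)\le C\big(\Psi(y)^2+\|y\|_p^p+\gamma\big).$$
By (9) and (5),
$$\Psi(\tilde y-y)^2\le C\gamma^\theta B(y)^2\le C\big(\gamma+\hat\Phi(y)^p\big). \tag{12}$$
Together with $\|y\|_p\le C\hat\Phi(y)$, this proves (10).

For a fixed $y$, (11) bounds $\Psi(y)^2$ by $\frac1k\sum_{i,t}\mathbf 1[s_{it}|r_i|\ge1]s_{it}^2y_i^2$, whose mean is $\frac p{p-2}P(y)$. The last claim follows from Markov's inequality, (12) and the last claim of Lemma 2. ∎

**Lemma 4** *There is a random variable $\mathcal E$ with $\mathbf E[\mathbf 1_{\mathrm{GOODRES}}\,\mathcal E^2]\le C\gamma$ such that*
$$|\langle\hat v,\tilde y\rangle-\langle g,y\rangle|\le\mathcal E^2+Q(y)+\gamma\quad\text{for all }y\in\mathcal Y .$$

**Proof** Let $v_i=\phi_i(z_i)=\frac1k\sum_ts_{it}\psi(s_{it}r_i)$. For a fixed $y$, we split the error as
$$\langle\hat v,\tilde y\rangle-\langle g,y\rangle=\langle v-g,y\rangle+\langle\hat v-v,y\rangle+\langle\hat v,\tilde y-y\rangle .$$

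**Term 1:** For $0<r_i\le1$,
$$\mathbf E[s_{it}\psi(s_{it}r_i)]=p\int_1^\infty s^{-p}\psi(sr_i)\,ds=p\,r_i^{p-1}.$$
Since $\psi$ is odd, $\mathbf Ev=g$. Each term of $kv_i$ has second moment at most $C|r_i|^{p-2}$. By independence,
$$\mathbf E\langle v-g,y\rangle^2\le CP(y)/k. \tag{13}$$

**Term 2:** Let $\chi_{it}=\mathbf 1[1\le s_{it}|r_i|\le4]$, and put
$$\alpha_i=\frac1k\sum_ts_{it}\chi_{it},\qquad\beta_i=\frac1{kw_i}\sum_ts_{it}^2\chi_{it}\le\alpha_i .$$
If $|\zeta-z_i|\le1$, only terms with $\chi_{it}=1$ contribute to $\phi_i$ or its derivatives at $\zeta$. Hence $|\phi_i(\zeta)|\le C\alpha_i$, and $|\phi_i^{(j)}(\zeta)|\le C\beta_i$ for $1\le j\le J$.

If $r_i=0$, then $\beta_i=0$. Otherwise, (7) gives
$$\beta_i\le\frac{16h_i}{k|r_i|}\min\Big\{1,\frac1{k^{1/p}|r_i|}\Big\},\qquad|z_i|\beta_i\le\frac{16h_i}{k|r_i|}.$$
Since $\mathbf Eh_i^2\le k|r_i|^p+k^2|r_i|^{2p}$ and $|r_i|\le1$, we obtain the first two bounds in
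$$\mathbf E\beta_i^2\le Ck^{-2/p}|r_i|^{p-2},\qquad\mathbf E[z_i^2\beta_i^2]\le C|r_i|^{p-2},\qquad\mathbf E\big[\|z\|_2^2\,\beta_i^2\big]\le CN|r_i|^{p-2}. \tag{14}$$
The third follows from these, because $\beta_i$ is independent of the other coordinates of $z$, and $\mathbf E\|z\|_2^2\le Ck^{2/p}N$.

Condition on the scales and $G_0$, assume GOODRES, and let $\mathbf E'$ denote the conditional expectation. Put $e^l=z^l-z$. For $I\subseteq[J-1]$, define the vector $e^I$ by $e^I_i=\prod_{l\in I}e^l_i$. Substituting $z_i^l-z_i^0=e_i^l+(z_i-z_i^0)$ into the definition of $\hat v_i$ gives
$$\hat v_i=\sum_{I\subseteq[J-1]}c_{i,I}\,e_i^I,$$
with coefficients that are fixed by the conditioning. For $I\ne\emptyset$ we have $|c_{i,I}|\le C\beta_i$. The coefficient $c_{i,\emptyset}$ is the Taylor polynomial of $\phi_i$ of degree $J-1$ about $z_i^0$, evaluated at $z_i$. So $|c_{i,\emptyset}-v_i|\le C\beta_i\sigma^J$.

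By (8), the independent vectors $e^1,\ldots,e^{J-1}$ have a common second moment matrix $\Gamma$, of operator norm at most $2\|z\|_2^2/m\le1$. The second moment matrix of $e^I$ is a principal submatrix of $\Gamma^{\otimes|I|}$. For $I\ne\emptyset$, it therefore also has norm at most $2\|z\|_2^2/m$.

At most $2k$ of the $\beta_i$ are nonzero, so we can bound the Taylor remainders by Cauchy–Schwarz. There are $O(1)$ sets $I$, and we conclude that
$$\mathbf E'\langle\hat v-v,y\rangle^2\le C\Big(k\sigma^{2J}+\frac{\|z\|_2^2}m\Big)\sum_i\beta_i^2y_i^2,\qquad\mathbf E'\hat v_i^2\le C\alpha_i^2 .$$
By (6), (14) and $m\ge NK$,
$$\mathbf E\big[\mathbf 1_{\mathrm{GOODRES}}\langle\hat v-v,y\rangle^2\big]\le CP(y)/K. \tag{15}$$

**Term 3:** This term equals $\langle W^{-1}\hat v,(G^TG-I)Wy\rangle$, and $G$ is independent of $W$ and $\hat v$. By Cauchy–Schwarz and (7), $\alpha_i^2/w_i^2\le k^{-2/p}h_i/k$. Under GOODRES it follows that $\mathbf E'\|W^{-1}\hat v\|_2^2\le Ck^{-2/p}$. So (8) and (7) give
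$$\mathbf E\big[\mathbf 1_{\mathrm{GOODRES}}\langle\hat v,\tilde y-y\rangle^2\big]\le\frac{Ck^{-2/p}}m\,\mathbf E\|Wy\|_2^2\le\frac{C\gamma^\theta}{NK}\|y\|_2^2. \tag{16}$$

Define a Euclidean norm by $\|y\|_*^2=P(y)+\gamma^\theta\|y\|_2^2/N$. By (13), (15) and (16), the error at $y$, restricted to GOODRES, has second moment at most $C\|y\|_*^2/K$.

The error is a linear functional of $y$. Let $\mathcal E$ be its norm on $(\mathcal Y,\|\cdot\|_*)$. Summing over an orthonormal basis gives $\mathbf E[\mathbf 1_{\mathrm{GOODRES}}\,\mathcal E^2]\le C(d+1)/K\le2C\gamma$. Finally, the error at any $y\in\mathcal Y$ is at most $\mathcal E\|y\|_*\le\mathcal E^2+\|y\|_*^2$, and $\|y\|_*^2\le Q(y)+\gamma$ by (5). ∎

**Proof of Theorem 2** Let $x^*$ minimize $f$, and write $\Delta(x)=f(x)-f(x^*)$. We first analyze one iteration, started at a fixed $x$ with $f(x)\le1$.

Put $y^*=A(x^*-x)$ and $r^*=r+y^*$. By convexity, $\langle g,y^*\rangle\le-\Delta(x)$. Apply (4) at $r^*$ in the direction $-y^*$, where the linear term vanishes by optimality. Since $|r_i|\le|r_i^*|+|y_i^*|$, this gives $Q(y^*)\le C\Delta(x)$.

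Let GOODSTEP be the event in the first part of Lemma 3. Let $\mathcal O(y)=\langle\hat v,\tilde y\rangle+\Lambda\hat Q(y)$ be the objective, and let $y'=Ax'$ be its minimizer. Take $\Lambda$ to be a large enough constant. Under GOODSTEP, (4), Lemma 4 and (10) give
$$\Delta(x+x')-\Delta(x)\le\langle g,y'\rangle+CQ(y')\le\mathcal O(y')+\mathcal E^2+C\gamma .$$

We always have $\mathcal O(y')\le\mathcal O(0)=0$. With probability at least $1/2$, we also have $\hat Q(y^*)\le C(Q(y^*)+\gamma)$. In that case, for $0<\eta\le1$,
$$\begin{aligned}
\mathcal O(y')\le\mathcal O(\eta y^*)&\le\eta\langle g,y^*\rangle+\eta^2\big(Q(y^*)+\Lambda\hat Q(y^*)\big)+\mathcal E^2+\gamma\\
&\le-(\eta-C\eta^2)\Delta(x)+\mathcal E^2+C\gamma .
\end{aligned}$$
Choose $\eta$ to be a small constant and take expectations. There are then constants $0<c_0<1/2$ and $C_0\ge1$ such that
$$\mathbf E\big[\mathbf 1_{\mathrm{GOODSTEP}}\,\Delta(x+x')\big]\le(1-2c_0)\Delta(x)+C_0\gamma. \tag{17}$$

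Set $\delta=c_0/200$ and
$$\gamma_j=\min\Big\{\frac{c_0\delta}{C_0}(1-c_0)^j,\ \frac d{(\log n)^{12/\theta}}\Big\}.$$
By Lemma 2, with probability $0.98$ the first line of the procedure yields
$$c\|Ax_0-b\|_p\le R\le C\|Ax^*-b\|_p .$$
Condition on an initial structure for which this holds. If $R=0$, then $x_0$ is optimal. Otherwise, for a large enough constant $C_1$, the rescaled problem satisfies $c_*\le f(x^*)\le f(x_0)\le\delta$, where $c_*>0$ is a constant.

Let $T$ be the least positive integer with $\delta(1-c_0)^T\le c_*\epsilon/100$. Then $T=O(\log(2/\epsilon))=O(\log n)$. Since $d/\epsilon\le n$, every $\gamma_j$ with $j<T$ is a valid parameter.

Let $\mathcal A_j$ be the event that every iteration $l<j$ starts with $f(x_l)\le1$ and satisfies GOODSTEP. Structure $j$ is independent of $x_j$ and $\mathcal A_j$. So (17) and induction give
$$\mathbf E[\mathbf 1_{\mathcal A_j}\Delta(x_j)]\le\delta(1-c_0)^j .$$
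If $f(x_j)>1$, then $\Delta(x_j)>1/2$. By Markov's inequality and Lemma 3, $\mathcal A_T$ therefore fails with probability at most
$$\sum_{j\ge0}2\delta(1-c_0)^j+O(T/\log^2n)\le0.01+o(1).$$
The probability that $\mathcal A_T$ holds and $\Delta(x_T)>\epsilon f(x^*)$ is at most $0.01$. Including the initial step, $f(x_T)\le(1+\epsilon)f(x^*)$ with probability $0.96-o(1)$.

The matrix $\Pi$ consists of the integer matrices $\sqrt m\,G_lW$ of all the structures. If some scale exceeds $n^3$, we replace $\Pi$ by zero and declare failure, which has probability $o(1)$. So the entries of $\Pi$ are bounded by $n^{O(1)}$.

A structure with parameter $\gamma$ has $O(Nd\gamma^{-(1+\theta)})$ rows. The first terms in the definition of $\gamma_j$ decrease geometrically to $\Theta(\epsilon)$. Hence the total number of rows is
$$O\big(Nd\,\epsilon^{-(1+\theta)}+TN(\log n)^{24/\theta}\big).$$
Since $N=n^{1-2/p}$ and $1+\theta=2-2/p$, this is the claimed bound. ∎

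## References

[1] D. Adil, R. Kyng, R. Peng and S. Sachdeva. Iterative refinement for $\ell_p$-norm regression. *SODA*, 2019.

[2] A. Andoni. High frequency moments via max-stability. *ICASSP*, 2017.

[3] A. Andoni, R. Krauthgamer and K. Onak. Streaming algorithms via precision sampling. *FOCS*, 2011.

[4] K. L. Clarkson and D. P. Woodruff. Numerical linear algebra in the streaming model. *STOC*, 2009.

[5] S. Ganguly. A lower bound for estimating high moments of a data stream. arXiv preprint, 2012.

[6] S. Ganguly. Taylor polynomial estimator for estimating frequency moments. *ICALP*, 2015.

[7] S. Ganguly and D. P. Woodruff. High probability frequency moment sketches. *ICALP*, 2018.

[8] Y. Li and D. P. Woodruff. A tight lower bound for high frequency moment estimation with small error. *RANDOM*, 2013.

[9] M. Madiman. On the entropy of sums. *IEEE Information Theory Workshop*, 2008.

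[10] A. Munteanu and S. Omlor. Turnstile $\ell_p$ leverage score sampling with applications. arXiv:2406.00339, 2024.

[11] I. Newman. Private vs. common random bits in communication complexity. *Information Processing Letters*, 39(2), 1991.

[12] E. Price and D. P. Woodruff. Applications of the Shannon–Hartley theorem to data streams and sparse recovery. *ISIT*, 2012.

[13] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[14] D. P. Woodruff and T. Yasuda. New subset selection algorithms for low rank approximation: offline and online. *STOC*, 2023.

[15] D. P. Woodruff and Q. Zhang. Subspace embeddings and $\ell_p$-regression using exponential random variables. *COLT*, 2013. arXiv:1305.5580.
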